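\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{Boundary spheres and the multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hibi and Singla proved the multiplicity conjecture for the boundary sphere of a simplicial ball, under one hypothesis on inside faces and one on the $h$-vector. We prove their bounds by deleting a vertex and counting monomials. The hypothesis on the $h$-vector is not needed. A separate short argument, which uses no Boij--S\"oderberg decomposition, gives the conjecture for every homogeneous Cohen--Macaulay algebra.
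\end{abstract}

\maketitle

\section*{Introduction}

We begin with the statement of the conjecture. Let $S=K[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field $K$, and let $R=S/I$ be a graded Cohen--Macaulay quotient of codimension $p\geq 1$ and multiplicity $e(R)$. Write its minimal graded free resolution as
\[
\mathcal F\colon\quad 0\longrightarrow F_p\longrightarrow\cdots\longrightarrow F_1\longrightarrow F_0=S,
\qquad F_i=\bigoplus_j S(-j)^{\beta_{i,j}},
\]
and let $m_i$ and $M_i$ be the least and the greatest $j$ with $\beta_{i,j}\neq0$. Herzog, Huneke and Srinivasan \cite{HS} conjectured that
\begin{equation}\label{conj}
\frac{m_1\cdots m_p}{p!}\ \leq\ e(R)\ \leq\ \frac{M_1\cdots M_p}{p!}.
\end{equation}

Let $\Delta$ be a simplicial ball of dimension $d-1$ on $[n]=\{1,\ldots,n\}$, all of whose vertices lie on the boundary sphere $\partial\Delta$. The members of $\Delta\setminus\partial\Delta$ are called \emph{inside faces}. Let $m$ be the least cardinality of a nonface of $\Delta$, and assume $2\leq m\leq\lfloor (d+1)/2\rfloor$. The main theorem of Hibi and Singla \cite[Theorem 1.2]{HiSi} gives \eqref{conj} for the Stanley--Reisner ring $K[\partial\Delta]$, with both bounds evaluated explicitly, under two hypotheses:
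\begin{enumerate}
\item[(A1)] some minimal inside face has $d-m+1$ vertices, and every minimal inside face has at least $m$ vertices;
\item[(A2)] $\partial\Delta$ has a unimodal $h$-vector.
\end{enumerate}
They find the shifts from the canonical ideal of $K[\Delta]$. Their upper bound comes from a comparison with cyclic polytopes, whose resolutions were computed in \cite{TH}, and their lower bound from (A2) and estimates of binomial sums. Eisenbud and Schreyer \cite{ES} later established \eqref{conj} in general by proving the conjectures of Boij and S\"oderberg \cite{BS}; a simplified account is in \cite{ES2}. That route constructs pure resolutions and determines the facets of the cone of Betti tables.

In Section 1 we prove the theorem of Hibi and Singla without (A2). Deleting a vertex of $\partial\Delta$ leaves a Cohen--Macaulay complex, and the ideal of its Artinian reduction lies between two powers of the maximal ideal. Counting monomials and summing over the vertices then gives exactly the two bounds. The summation over vertex deletions is taken from Novik and Swartz \cite[Section 2]{NS}, who used it in an induction for matroid complexes.

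Section 2 is not needed for that proof. It shows that (A1) can also be dropped from the assertion \eqref{conj}, by a short direct proof of the whole conjecture. The tools there are those of Eisenbud and Schreyer: line bundles on a product of projective lines, from which they build supernatural bundles \cite[Section 6]{ES}, and a chase through the syzygy sheaves of a resolution \cite[Section 3]{ES2}. What we add is the observation that each inequality in \eqref{conj} follows from the injectivity or surjectivity of one restriction map. We are not aware of an earlier account of this shortcut.

\section{The Bounds for Boundary Spheres}

We first list the standard facts to be used; see \cite{BH} for background. For a simplicial complex $\Gamma$ on $[n]$ and $W\subset[n]$, let $\Gamma_W$ consist of the faces contained in $W$. The ring $K[\Gamma]$ has dimension $\dim\Gamma+1$, and its multiplicity is the number of faces of top dimension.

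\begin{enumerate}
\item[(F1)] Hochster's formula \cite[Theorem 5.5.1]{BH} states that
\[
\beta_{i,j}(K[\Gamma])=\sum_{|W|=j}\dim_K\widetilde H_{j-i-1}(\Gamma_W;K).
\]
\item[(F2)] If $\Gamma$ is a sphere on $[n]$ and $K[\Gamma]$ has codimension $p$, then $K[\Gamma]$ is Gorenstein and $\beta_{i,j}=\beta_{p-i,n-j}$. (This is (F1) together with Alexander duality.) In particular $F_p=S(-n)$.
\item[(F3)] Let $R$ be Cohen--Macaulay of codimension $c$. Enlarging $K$ and dividing by a maximal regular sequence of linear forms gives an Artinian ring $A=K[y_1,\ldots,y_c]/J$ with the graded Betti numbers of $R$ and with $\dim_KA=e(R)$. The top degree of $A$ is $M_c-c$.
\item[(F4)] The sequence $(m_i)$ is strictly increasing, by minimality of $\mathcal F$. So is $(M_i)$, because for Cohen--Macaulay $R$ the dual of $\mathcal F$ is again a minimal resolution.
\end{enumerate}

Let $\Delta$, $d$ and $m$ be as in the Introduction. The codimension of $K[\partial\Delta]$ is $p=n-d+1$, and $p\geq2$ because $\Delta$ has a nonface.

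\begin{Theorem}\label{main}
If $\Delta$ satisfies {\rm (A1)}, then the shifts of $K[\partial\Delta]$ are
\begin{equation}\label{shifts}
m_i=m+i-1,\quad M_i=d-m+i\quad(1\leq i\leq p-1),\qquad m_p=M_p=n,
\end{equation}
and $K[\partial\Delta]$ satisfies the multiplicity conjecture, that is,
\[
\frac{n\prod_{i=1}^{n-d}(m+i-1)}{(n-d+1)!}\ \leq\ e(K[\partial\Delta])\ \leq\ \frac{n\prod_{i=1}^{n-d}(d-m+i)}{(n-d+1)!}.
\]
\end{Theorem}

\begin{proof}
Put $\Sigma=\partial\Delta$. A nonface of $\Sigma$ is a nonface or an inside face of $\Delta$, so $m_1\geq m$. A minimal inside face of $\Delta$ is a minimal nonface of $\Sigma$, so $\beta_{1,d-m+1}\neq0$, and (F2) turns this into $\beta_{p-1,m+p-2}\neq0$. Thus, by (F4),
\[
m\leq m_1<m_2<\cdots<m_{p-1}\leq m+p-2.
\]
This forces $m_i=m+i-1$ for $1\leq i\leq p-1$. The rest of \eqref{shifts} follows from (F2), which gives $M_i=n-m_{p-i}$ and $m_p=M_p=n$.

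Fix a vertex $v$, and let $R_v$ be the Stanley--Reisner ring of $\Sigma_{[n]\setminus\{v\}}$, a quotient of a polynomial ring in $n-1$ variables. By (F1), we have $\beta_{i,j}(R_v)\leq\beta_{i,j}$ and $\beta_{i,n}(R_v)=0$. Since $F_p=S(-n)$, the projective dimension of $R_v$ is at most $p-1$. The Auslander--Buchsbaum formula now gives
\[
\operatorname{depth}R_v\ \geq\ n-p\ =\ d-1\ \geq\ \dim R_v .
\]
So $R_v$ is Cohen--Macaulay of dimension $d-1$ and codimension $p-1$, and $e(R_v)$ is the number of facets of $\Sigma$ that avoid $v$.

Let $K[y_1,\ldots,y_{p-1}]/J$ be an Artinian reduction of $R_v$ as in (F3), and put $\nn=(y_1,\ldots,y_{p-1})$. The generators of $J$ have degree at least $m_1=m$, and the top degree of the quotient is at most $M_{p-1}-(p-1)=d-m$. Hence
\[
\nn^{d-m+1}\subset J\subset\nn^m .
\]
There are $k(k+1)\cdots(k+p-2)/(p-1)!$ monomials outside $\nn^k$. Taking $k=m$ and $k=d-m+1$, and using \eqref{shifts}, we obtain
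\[
\frac{m_1\cdots m_{p-1}}{(p-1)!}\ \leq\ e(R_v)\ \leq\ \frac{M_1\cdots M_{p-1}}{(p-1)!}.
\]
Every facet of $\Sigma$ avoids exactly $p$ vertices, so $\sum_v e(R_v)=p\,e(K[\Sigma])$. Sum the last inequalities over the $n=m_p=M_p$ vertices and divide by $p$.
\end{proof}

\section{Arbitrary Cohen--Macaulay Algebras}

In this section we give the direct proof of the general case.

\begin{Theorem}[Eisenbud--Schreyer]\label{general}
The inequalities \eqref{conj} hold for every graded Cohen--Macaulay algebra $R=S/I$ of codimension $p\geq1$.
\end{Theorem}

By (F3) we may assume that $S=K[x_1,\ldots,x_p]$ and $\dim_KR=e(R)$. Let $X=(\PP^1)^p$, with coordinates $(s_k:t_k)$ on the $k$th factor. Given positive integers $a_1,\ldots,a_p$, set
\[
\cE(-j)=\cO_X(a_1-1-j,\ldots,a_p-1-j),\qquad \cE=\cE(0).
\]
On $\PP^1$, the bundle $\cO(a-1-j)$ has nonzero $H^0$ only when $a>j$, and nonzero $H^1$ only when $a<j$. The K\"unneth formula therefore gives $\dim_KH^0(\cE)=a_1\cdots a_p$, and also:
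\begin{enumerate}
\item[(F5)] If $H^q(\cE(-j))\neq0$, then $q$ of the numbers $a_k$ are smaller than $j$ and the other $p-q$ are larger than $j$.
\end{enumerate}

For the proof of the theorem we transfer $\mathcal F$ to $X$.

\begin{Lemma}\label{transfer}
There is an exact sequence of sheaves
\[
0\longrightarrow\cG_p\longrightarrow\cdots\longrightarrow\cG_1\longrightarrow\cG_0=\cE\longrightarrow\cQ\longrightarrow0
\]
with $\cG_i=\bigoplus_j\cE(-j)^{\beta_{i,j}}$ and $\dim_KH^0(\cQ)=p!\,e(R)$.
\end{Lemma}

\begin{proof}
Define sections $\sigma_i$ of $\cO_X(1,\ldots,1)$ by
\[
\prod_{k=1}^p(s_k+t_kz)=\sum_{i=0}^p\sigma_iz^i .
\]
Substituting $\sigma_i$ for $x_i$, $1\leq i\leq p$, in the matrices of $\mathcal F$ yields a complex $\cG$ with the stated terms. Let $\cQ$ be the cokernel of $\cG_1\to\cG_0$.

The sections $\sigma_1,\ldots,\sigma_p$ vanish together only where the product above is constant in $z$, that is, at the point $o$ given by $t_1=\cdots=t_p=0$. At any other point some $\sigma_i$ with $i\geq1$ is a unit, so the stalk of $\cG$ is a base change of $\mathcal F[x_i^{-1}]$. The latter is split exact because $R[x_i^{-1}]=0$. Hence $\cG$ is exact away from $o$, and $\cQ$ is supported at $o$.

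The point $o$ lies in the chart $s_1=\cdots=s_p=1$. There $\cG$ is $\mathcal F\otimes_SB$, where $B=K[t_1,\ldots,t_p]$ and $x_i$ acts as the $i$th elementary symmetric polynomial. Over any field, $B$ is free of rank $p!$ over its subring of symmetric polynomials. So $\mathcal F\otimes_SB$ is a resolution of $R\otimes_SB$, a vector space of dimension $p!\,e(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the restriction map
\[
\rho\colon H^0(\cE)\longrightarrow H^0(\cQ),
\]
whose source has dimension $a_1\cdots a_p$ and whose target has dimension $p!\,e(R)$. Let $\cZ_i$ be the image of $\cG_i\to\cG_{i-1}$, and put $\cZ_{p+1}=0$. The kernel of $\rho$ is $H^0(\cZ_1)$, and its cokernel embeds in $H^1(\cZ_1)$. For $1\leq i\leq p$, the sequence $0\to\cZ_{i+1}\to\cG_i\to\cZ_i\to0$ shows that $H^q(\cZ_i)$ embeds in $H^{q+1}(\cZ_{i+1})$ whenever $H^q(\cG_i)=0$.

First take $a_k=m_k$ for all $k$. If $\beta_{i,j}\neq0$ with $i\geq1$, then $j\geq m_i$, so by (F4) at most $p-i$ of the $a_k$ are larger than $j$. By (F5), $H^{i-1}(\cG_i)=0$. Hence
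\[
H^0(\cZ_1)\hookrightarrow H^1(\cZ_2)\hookrightarrow\cdots\hookrightarrow H^p(\cZ_{p+1})=0 .
\]
Thus $\rho$ is injective, and $m_1\cdots m_p\leq p!\,e(R)$.

Next take $a_k=M_k$ for all $k$. If $\beta_{i,j}\neq0$ with $i\geq1$, then $j\leq M_i$, so at most $i-1$ of the $a_k$ are smaller than $j$. By (F5), $H^i(\cG_i)=0$. Hence
\[
H^1(\cZ_1)\hookrightarrow H^2(\cZ_2)\hookrightarrow\cdots\hookrightarrow H^{p+1}(\cZ_{p+1})=0 .
\]
Thus $\rho$ is surjective, and $p!\,e(R)\leq M_1\cdots M_p$.
\end{proof}

Since Stanley--Reisner rings of spheres are Cohen--Macaulay, we have the following consequence. It covers the linear, determinantal and polarized balls of \cite{HiSi} without any verification of (A1) or (A2).

\begin{Corollary}
For every simplicial ball $\Delta$ of positive dimension, the ring $K[\partial\Delta]$ satisfies the multiplicity conjecture.
\end{Corollary}

\end{document}
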